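\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,fullpage}
\numberwithin{equation}{section}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{construction}[equation]{Construction}

\newcommand{\PP}{\mathbb P}
\newcommand{\A}{\mathbb A}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\kk}{\mathbf k}
\newcommand{\bA}{\mathbf A}
\newcommand{\OO}{\mathcal O}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\T}{\mathcal T}
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Hom}{Hom}
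\DeclareMathOperator{\Ext}{Ext}
\newcommand{\defi}[1]{\textsf{#1}}
\newcommand{\ce}{\coloneqq}

\title{Undecidability of cohomology tables on toric varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, on a simplicial projective toric variety of dimension at least three, equality of cohomology tables of coherent sheaves is decidable if and only if the Picard rank is one. On every other such variety, sheaves supported on finitely many rational surfaces can simulate an arbitrary computation.
\end{abstract}

\maketitle

\section{Introduction}

We determine the simplicial projective toric varieties of dimension at least three on which the entire cohomology table of a coherent sheaf can be computed. The \defi{cohomology table} of a sheaf $\F$ on $X$ is the collection of numbers $h^i(\F\otimes M)$ for $i\ge 0$ and $M\in\Pic(X)$. Our goal is to decide whether this infinite table has a computable finite description, explicit enough that one can tell when two tables agree.

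Let us quickly review what is known. Eisenbud-Fl\o ystad-Schreyer compute any finite part of a cohomology table on $\PP^n$ using Tate resolutions~\cite{EFS}, and Brown-Erman extend their method to weighted projective spaces and stacks~\cite{BEweighted}. On these spaces a finite part is all one needs: outside of a computable range, each row of the table is a quasi-polynomial. Much of this picture survives in higher Picard rank. Eisenbud-Musta\c{t}\u{a}-Stillman give an algorithm for each individual entry~\cite{EMS}, the whole table is encoded by a Tate resolution~\cite{EES,BETate}, and differential modules over the exterior algebra model the derived category~\cite{BEKoszul}. Moreover, the Hilbert function of a finitely generated module over the Cox ring is piecewise quasi-polynomial. One might therefore hope for a closed form for the table on any toric variety. We show that this fails as soon as the Picard rank exceeds one.

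\begin{thm}\label{thm:main}
Let $X$ be a simplicial projective toric variety of dimension at least $3$ over $\Q$ or a finite field. The following are equivalent.
\begin{enumerate}
\item $X$ has Picard rank one, i.e. $X$ is a fake weighted projective space.
\item For every coherent sheaf $\F$ and line bundle $L$ on $X$, the function $j\mapsto h^0(\F\otimes L^j)$ is a quasi-polynomial for $j\gg0$.
\item There is an algorithm that decides, given $\F$ and $L$, whether $H^0(X,\F\otimes L^j)=0$ for all $j\ge0$.
\item There is an algorithm that decides whether two given coherent sheaves on $X$ have the same cohomology table.
\end{enumerate}
\end{thm}

The variety $X$ is fixed here; it could be $\PP^2\times\PP^1$, or the blowup of $\PP^3$ at a point. Since each group $H^0(X,\F\otimes L^j)$ is computable, the failure of (3) also says that no computable function of a presentation of $\F$ bounds the first $j$ for which this group is nonzero. In particular, no computable notion of regularity can control the whole table.

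\subsection{Sheaves from functional equations}
The main idea is to make $H^0$ solve linear functional equations in which a polynomial $f(y)$ is compared with $f(y^2)$, $f(y^3)$, and so on. We call these \defi{Mahler systems} (Definition~\ref{def:mahler}).

\begin{thm}\label{thm:realizeIntro}
Let $X$ be as in Theorem~\ref{thm:main}, of Picard rank at least $2$. There is a line bundle $L$ on $X$ with the following property. For every Mahler system, there are a coherent sheaf $\F$ and a rational number $\kappa>0$ such that, for all $j\ge0$, the group $H^0(X,\F\otimes L^j)$ is isomorphic to the space of polynomial solutions of degree at most $\kappa j$.
\end{thm}

For a sense of what such sheaves can do, consider the equation
\begin{equation}\label{eqn:collatz}
yf_1(y^2)+y^2f_2(y^2)=y^2f_1(y^3)+yf_2(y).
\end{equation}
Its solutions have a basis indexed by the cycles of the Collatz map. We thus obtain a sheaf $\F$ on $\PP^2\times\PP^1$ such that $h^0(\F(j,-j))=1$ for all $j\ge0$ if and only if the Collatz map has no nontrivial cycle. This will be our running example; see Examples~\ref{ex:collatz},~\ref{ex:surface}, and~\ref{ex:collatzSheaf}.

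Three problems must be solved to prove these theorems.
\begin{enumerate}
\item How can an $\OO_X$-linear map carry out the substitution $f(y)\mapsto f(y^p)$?
\item How can this be done on an arbitrary toric variety, over whose fan we have no control?
\item Theorem~\ref{thm:realizeIntro} concerns one row of the table along one ray. How do we control all of the other entries?
\end{enumerate}
For (1), we construct ruled surfaces $Y_p\to X$ that all join the same two curves in $X$, with $Y_p$ covering the first curve $p$ times and the second curve once. The bundle $L$ is trivial on the general ruling, so a section of $L^j$ on $Y_p$ carries $f(y)$ on the first curve to $f(y^p)$ on the second. The key point is that there are many such sections (Proposition~\ref{prop:sections}). For (2), we pass to a three-dimensional face of the polytope of $X$ and discard facets until a triangular prism remains; the only exception is the cube (Lemma~\ref{lem:prism}). For (3), we compare two sheaves that differ at a single point, and we attach rational curves at that point which hide the difference in every twist we do not understand (\S\ref{subsec:proof}).

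Irregular behavior of cohomology along a ray has been seen before, on varieties built for the purpose. Cutkosky-Srinivas~\cite{CS} prove that $h^0(\OO(jD))$ is eventually a quasi-polynomial for an effective Cartier divisor $D$ on a normal projective surface in characteristic zero, and they give counterexamples in dimension three and in positive characteristic. Related examples show that graded local cohomology need not be tame~\cite{CH,CCHS}. In a different direction, Bell~\cite{Bell} has recently obtained an undecidability result, and nonperiodic vanishing of Tor sheaves, from iterates of an endomorphism. We know of no published undecidability result for cohomology tables. Our undecidable problem comes from Conway~\cite{Conway}, and the idea of encoding Collatz-type maps by linear functional equations is due to Berg-Meinardus~\cite{BM}.

\subsection{Vector bundles and surfaces}
The sheaves in Theorem~\ref{thm:realizeIntro} are torsion, but one extra dimension suffices to replace them by vector bundles: vanishing of $H^1$ along a ray is undecidable for vector bundles on $(\PP^1)^4$, for instance (Corollary~\ref{cor:bundles}).

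The hypothesis on the dimension in Theorem~\ref{thm:main} cannot be dropped. Over a finite field, we give an algorithm for (3) on every projective toric surface (Proposition~\ref{prop:surfaces}). Over such a field, (3) therefore holds exactly when $\dim X\le 2$ or $X$ has Picard rank one. We do not settle (3) for surfaces over $\Q$, nor (4) for surfaces over any field.

\subsection*{Overview of the paper}
In \S\ref{sec:mahler}, we introduce Mahler systems and build the ones we need. In \S\ref{sec:ruled}, we find prisms in toric threefolds and use them to construct the surfaces $Y_p$. We prove Theorems~\ref{thm:main} and~\ref{thm:realizeIntro} in \S\ref{sec:construction}, and we treat vector bundles and surfaces in \S\ref{sec:further}.

\subsection*{Notation}
Let $\kk$ be $\Q$ or a finite field. All toric varieties are split, simplicial, and projective over $\kk$; see \cite{CLS} for background. We write $v_0,v_1,\dots$ for the primitive ray generators of the fan of $X$, $D_0,D_1,\dots$ for the corresponding divisors, and $S=\kk[x_0,x_1,\dots]$ for the $\Cl(X)$-graded Cox ring. We identify a line bundle with its class in $\Cl(X)$. An algorithm receives a coherent sheaf as a presentation of a finitely generated graded $S$-module. The skyscraper sheaf at a $\kk$-point $o$ is denoted $\kk(o)$.

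\section{Mahler systems}\label{sec:mahler}

\begin{defn}\label{def:mahler}
A \defi{Mahler system} $\bA$ consists of a finite set $P$ of positive integers with $1\in P$, called its \defi{exponents}, and an $m\times r$ matrix $A_p$ over $\kk[y]$ for each $p\in P$. We set
\[
\Sol(\bA)\ce\Big\{f\in\kk[y]^r : \sum_{p\in P}A_p(y)f(y^p)=0\Big\}.
\]
We write $\Sol(\bA)_{\le d}$ for the subspace of solutions whose entries have degree at most $d$.
\end{defn}

For a scalar equation whose exponents are powers of one integer, the polynomial solutions are computable~\cite{CDDM}. We allow arbitrary exponents. All of our systems arise as follows. Let $g$ be a partially defined map from the positive integers to themselves. Assume there is an $N\ge1$ such that, for each $1\le\rho\le N$, either $g$ is undefined on $\{Nn+\rho : n\ge0\}$, or $g(Nn+\rho)=a_\rho n+b_\rho$ for all $n\ge0$, where $a_\rho$ and $b_\rho$ are positive integers. Define a linear operator $T_g$ on $y\kk[y]$ by setting $T_g(y^n)=y^{g(n)}$ if $g(n)$ is defined, and $T_g(y^n)=0$ otherwise. Each $u\in y\kk[y]$ has a unique expression
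\begin{equation}\label{eqn:transfer}
u=\sum_{\rho=1}^Ny^\rho f_\rho(y^N),\qquad\text{and then}\qquad T_g(u)=\sum_{\rho\,:\,g(\rho)\text{ defined}}y^{b_\rho}f_\rho(y^{a_\rho}).
\end{equation}
A linear equation in $u$ and $T_g(u)$ is therefore a Mahler system in $f_1,\dots,f_N$.

\begin{example}\label{ex:collatz}
Let $g$ be the Collatz map, given by $g(2n+1)=3n+2$ and $g(2n+2)=n+1$. The equation $u=T_g(u)$ is~\eqref{eqn:collatz}. If $u$ is a solution, then the finite set $B$ of exponents appearing in $u$ satisfies $B\subseteq g(B)$, so $g$ permutes $B$. The sums $\sum_{n\in C}y^n$ over the cycles $C$ of $g$ thus form a basis of the solutions.
\end{example}

Given a list $q_1,\dots,q_k$ of positive rational numbers, let $g(n)\ce q_in$, where $i$ is the first index for which $q_in$ is an integer; if there is no such index, $g(n)$ is undefined. We say the list \defi{halts} at $n$ if some iterate $g^e(n)$ is undefined. Conway~\cite{Conway} constructs a list that simulates every partial computable function. In particular, no algorithm decides whether this list halts at a given positive integer. Fix such a list.

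\begin{lemma}\label{lem:halting}
There is a computable sequence $\bA_1,\bA_2,\dots$ of Mahler systems, all with the same exponents, with the following property. If Conway's list halts at $n$, then $\bA_n$ has a solution with first entry $1$. Otherwise, $\Sol(\bA_n)=0$.
\end{lemma}

\begin{proof}
Choose a prime $\varpi$ that divides no numerator or denominator in the list, and replace each $q_i$ by $\varpi q_i$. This does not affect halting, and $g$ now increases the $\varpi$-adic valuation by exactly one. If $N$ is a common denominator of the $q_i$, then the index $i$ used to define $g$ depends only on the residue of the argument modulo $N$, so \eqref{eqn:transfer} applies. Let $\bA_n$ be the following system in the unknowns $c,f_1,\dots,f_N$:
\[
c(y^2)=c(y),\qquad u-T_g(u)=y^nc(y).
\]
The first equation says that $c$ is constant. Grade $y\kk[y]$ by the $\varpi$-adic valuation of the exponent, so that $T_g$ has degree one. The second equation says that the homogeneous components of $u$ are $cT_g^e(y^n)$ for $e\ge0$. If $c=0$, then $u=0$. If $c\ne0$, then these components sum to a polynomial if and only if the list halts at $n$.
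\end{proof}

\begin{lemma}\label{lem:nonQP}
There is a Mahler system $\bA$ such that, for every $\kappa>0$, the function $j\mapsto\dim_\kk\Sol(\bA)_{\le\kappa j}$ is not eventually a quasi-polynomial.
\end{lemma}

\begin{proof}
Set $g(3n)=4n$, and leave $g$ undefined elsewhere. Apply \eqref{eqn:transfer} with $N=6$, and let $\bA$ be the equation
\[
u-T_g(u)=yf_7(y^6)+y^3f_8(y^6)+y^5f_9(y^6).
\]
The operator $T_g$ is locally nilpotent, so the solutions have a basis given by $u_n\ce\sum_{e\ge0}T_g^e(y^n)$ for $n$ odd. If $n=3^an'$ with $3\nmid n'$, then $\deg(u_n)=4^an'\ge n$. These degrees are distinct, and they are exactly the positive integers that are prime to $3$ and have even $2$-adic valuation. Let $\lambda(x)$ be the number of such integers up to $x$. It follows that $\dim_\kk\Sol(\bA)_{\le d}=\lambda(6d+6)$ for all integers $d\ge0$.

We have $\lambda(x)=\mu(x)-\mu(x/3)$, where $\mu(x)\ce\sum_{e\ge0}(-1)^e\lfloor x/2^e\rfloor$. Thus $\lambda(x)/x\to4/9$. For $x=4^a-1$, summing over binary digits gives $\mu(x)=2x/3$ and $\mu(x/3)=2x/9+a/3$. Hence $\lambda(x)-4x/9$ is unbounded. Since $\lambda$ has bounded increments, this difference remains unbounded on the sequence $x=6\lfloor\kappa j\rfloor+6$, which has bounded gaps. But a quasi-polynomial that is asymptotic to a linear function differs from it by a bounded amount.
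\end{proof}

\section{Ruled surfaces in toric threefolds}\label{sec:ruled}

\subsection{Prisms}
The next definition isolates the features of $\PP^2\times\PP^1$ that we will use.

\begin{defn}\label{def:prism}
A \defi{prism structure} on a toric threefold $X$ consists of a numbering of its rays, positive integers $\beta_0,\dots,\beta_4$, and a line bundle $L$ such that:
\begin{enumerate}
\item $\sum_{i=0}^4\beta_iv_i=0$;
\item $D_3\cap D_4=\varnothing$; and
\item for each $i\in\{0,1,2\}$ and $w\in\{3,4\}$, there is a Laurent monomial $\mu_{i,w}$ of degree $L$ that is the product of a positive power of $x_i^{\beta_w}/x_w^{\beta_i}$ and a monomial, with nonnegative exponents, in the variables $x_5,x_6,\dots$.
\end{enumerate}
\end{defn}

By (1), the formula $\beta(\sum d_iD_i)\ce\sum_{i=0}^4\beta_id_i$ defines a homomorphism $\beta\colon\Cl(X)\to\Z$. By (3), we have $\beta(L)=0$, and $\mu_{i,w}$ is a regular section of $L$ on $X\setminus D_w$. The variety $\PP^2\times\PP^1$ has a prism structure with all $\beta_i=1$, $L=\OO(1,-1)$, and $\mu_{i,w}=x_i/x_w$.

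\begin{lemma}\label{lem:prism}
Let $X$ be a toric threefold of Picard rank at least $2$. Either $X$ has a prism structure, or there is a finite surjection $(\PP^1)^3\to X$ inducing an isomorphism on rational Picard groups.
\end{lemma}

\begin{proof}
There are at least five vectors $v_i$, and they positively span $\R^3$. A minimal positively spanning set in $\R^3$ has at most six elements, and if it has six, then they point in the directions $\pm e_1,\pm e_2,\pm e_3$ for some basis $e_1,e_2,e_3$~\cite{Davis}. Suppose the $v_i$ include six such vectors. If there are no others, then the polytope of an ample divisor is a parallelepiped. The inclusion of the lattice generated by the $v_i$ then gives the required map $(\PP^1)^3\to X$. If there is another vector $v$, then we may assume its first two coordinates are positive, and $v,-e_1,-e_2,e_3,-e_3$ positively span.

We may therefore assume that $v_0,\dots,v_4$ positively span, which gives integers $\beta_i>0$ as in~(1). Choose a general ample $\Q$-divisor $\theta=\sum\theta_iD_i$. Its polytope $\Delta$ is cut out by the inequalities $\langle-,v_i\rangle\ge-\theta_i$. Let $\Delta'\supseteq\Delta$ be cut out by those with $i\le4$. Then $\Delta'$ is bounded and has five facets, and it is simple because $\theta$ is general. It is thus combinatorially a triangular prism. Renumber so that its triangular facets have indices $3$ and $4$. These facets are disjoint, and hence so are the corresponding facets of $\Delta$. This gives~(2).

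Let $V$ be the quotient of $\Cl(X)_\Q$ by the span of $D_5,D_6,\dots$. It has dimension two, and $\beta$ descends to $V$. Fix $i\in\{0,1,2\}$ and $w\in\{3,4\}$. The prism has a vertex that lies on all facets except those indexed by $i$ and $w$. Translating this vertex to the origin shows that $D_i$ and $D_w$ form a basis of $V$ in which $\theta$ has positive coordinates. In other words, on the affine line $\{\beta=1\}\subseteq V$, the point $\theta/\beta(\theta)$ lies strictly between $D_i/\beta_i$ and $D_w/\beta_w$. As this holds for all $i$ and $w$, the six classes $\beta_wD_i-\beta_iD_w$ are positive multiples of a single element of $V$. Lift this element to $L_0\in\Cl(X)_\Q$. For $a\gg0$, the class $L_0+a\sum_{l\ge5}D_l$ is, for each $i$ and $w$, a positive multiple of $\beta_wD_i-\beta_iD_w$ plus a nonnegative combination of $D_5,D_6,\dots$. A sufficiently divisible multiple of it is a line bundle $L$ satisfying~(3).
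\end{proof}

\subsection{The surfaces $Y_p$}\label{subsec:Yp}
Fix a toric threefold $X$ with a prism structure and an integer $p\ge1$. On $\A^1\times\PP^1$, with coordinates $(y,[s:t])$, consider the forms
\begin{equation}\label{eqn:forms}
\ell_0=y^ps+t,\qquad\ell_1=\ell_0+s,\qquad\ell_2=\ell_0+yt,\qquad\ell_3=s,\qquad\ell_4=t.
\end{equation}
In every characteristic, these are irreducible and pairwise nonproportional. The open set $W_p$ on which at most one of them vanishes therefore has finite complement.

We substitute $x_i=\ell_i^{\beta_i}$ for $i\le4$ and $x_i=1$ for $i\ge5$. A Laurent monomial of degree $M$ becomes homogeneous of degree $\beta(M)$ in $s$ and $t$. Since at most one Cox coordinate vanishes at each point of $W_p$, the substitution defines a morphism $W_p\to X$. On the affine chart of a maximal cone, a line bundle $M$ is generated by a Laurent monomial in the variables that are invertible on that chart. The substitution therefore also identifies the pullback of $M$ with
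\begin{equation}\label{eqn:trivialization}
\OO_{\PP^1}(\beta(M))|_{W_p}.
\end{equation}
Let $Y_p$ be the normalization of the closure of the graph of $W_p\to X$ in $\PP^1\times\PP^1\times X$. This is a normal projective surface containing $W_p$ as an open subset, and it has a morphism $\varphi_p\colon Y_p\to X$.

\begin{prop}\label{prop:sections}
Let $M\in\Pic(X)$.
\begin{enumerate}
\item If $\beta(M)<0$, then $H^0(Y_p,\varphi_p^*M)=0$.
\item If $\beta(M)=0$, then \eqref{eqn:trivialization} identifies $H^0(Y_p,\varphi_p^*M)$ with a subspace of $\kk[y]$.
\item There is a rational number $\kappa_p>0$ such that, for $M=L^j$ with $j\ge0$, this subspace consists of the polynomials of degree at most $\kappa_pj$.
\end{enumerate}
\end{prop}

\begin{proof}
Since $W_p$ has finite complement in $\A^1\times\PP^1$, the space of sections of \eqref{eqn:trivialization} is $\kk[y]\otimes H^0(\PP^1,\OO(\beta(M)))$. This proves (1) and (2).

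Let $\eta$ be the rational section of $\varphi_p^*L$ corresponding to $1\in\kk[y]$, and let $E$ be a prime divisor on $Y_p$. We claim that $\ord_E(\eta)\ge0$, with strict inequality if $\ord_E(y)<0$. Divide the forms \eqref{eqn:forms} by $s$ or by $t$, so that they become rational functions with $\min\{\ord_E(s),\ord_E(t)\}=0$. Because $D_3\cap D_4=\varnothing$, there is a $w\in\{3,4\}$ such that the generic point of $E$ maps to $X\setminus D_w$. For each $i\in\{0,1,2\}$, the section $\varphi_p^*\mu_{i,w}$ is then regular at this point. It equals $(\ell_i/\ell_w)^{e_i}\eta$ for some $e_i>0$, and so
\[
\ord_E(\eta)\ge e_i\big(\ord_E(\ell_w)-\ord_E(\ell_i)\big)\ge-e_i\ord_E(\ell_i).
\]
To prove the claim, it thus suffices to show that
\[
\delta\ce\min_{0\le i\le2}\ord_E(\ell_i)=\min\{\ord_E(s),\ \ord_E(y^ps+t),\ \ord_E(yt)\}
\]
is at most $0$, and that it is negative if $\ord_E(y)<0$.

Suppose $\ord_E(y)\ge0$. Either $\ord_E(s)=0$, or else $\ord_E(s)>0=\ord_E(t)$, in which case $\ord_E(y^ps+t)=0$. Thus $\delta\le0$. Now suppose $\ord_E(y)<0$. If $\ord_E(t)=0$, then $\ord_E(yt)<0$. Otherwise $\ord_E(t)>0=\ord_E(s)$, and $\ord_E(y^ps+t)=p\ord_E(y)<0$. Thus $\delta<0$, and the claim holds.

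A nonzero polynomial $h$ lies in the subspace in (3) if and only if $\ord_E(h)+j\ord_E(\eta)\ge0$ for all $E$. By the claim, this is automatic unless $E$ is one of the finitely many poles of $y$, in which case $\ord_E(h)=\deg(h)\ord_E(y)$. We may therefore take $\kappa_p$ to be the minimum of $-\ord_E(\eta)/\ord_E(y)$ over these poles.
\end{proof}

The two \defi{ends} of $Y_p$ are the morphisms $b_p,b_p'\colon\PP^1\to Y_p$ that extend $y\mapsto(y,[1:0])$ and $y\mapsto(y,[0:1])$, respectively. Along them, the forms \eqref{eqn:forms} take the values
\begin{equation}\label{eqn:ends}
(y^p,\ y^p+1,\ y^p,\ 1,\ 0)\qquad\text{and}\qquad(1,\ 1,\ 1+y,\ 0,\ 1).
\end{equation}
Set $\gamma\ce\varphi_1b_1$ and $\gamma'\ce\varphi_1b_1'$, and let $[p]\colon\PP^1\to\PP^1$ be the map $y\mapsto y^p$. By \eqref{eqn:ends}, we have
\begin{equation}\label{eqn:glue}
\varphi_pb_p=\gamma\circ[p]\qquad\text{and}\qquad\varphi_pb_p'=\gamma'.
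\end{equation}
These equalities hold already at the level of Cox coordinates, so they are compatible with the identifications \eqref{eqn:trivialization}.

\begin{example}\label{ex:surface}
Let $X=\PP^2\times\PP^1$, and use the coordinates $z_0=x_1-x_0$, $z_1=x_0$, and $z_2=x_2-x_0$ on $\PP^2$. Then
\[
\varphi_p(y,[s:t])=\big([s:y^ps+t:yt],\,[s:t]\big).
\]
The curves $\gamma$ and $\gamma'$ are lines in the fibers over $[1:0]$ and $[0:1]$. The image of $Y_1$ is the surface $z_0t^2-z_1st+z_2s^2=0$. Although $L=\OO(1,-1)$ has no sections on $X$, it has the two sections $z_0/s$ and $z_2/t$ on this surface. They correspond to the polynomials $1$ and $y$.
\end{example}

\section{The construction}\label{sec:construction}

\subsection{Threefolds with a prism structure}
We keep the notation of \S\ref{subsec:Yp}. Our sheaf is obtained by gluing the surfaces $Y_p$ along their first ends and imposing the Mahler system along their second ends.

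\begin{construction}\label{con:sheaf}
Let $\bA$ be a Mahler system as in Definition~\ref{def:mahler}. Choose $d$ so that the entries of the $A_p$ have degree at most $d$, and view these entries as sections of $\OO_{\PP^1}(d)$. By \eqref{eqn:glue}, there is an $\OO_X$-linear map
\begin{align*}
\bigoplus_{p\in P}(\varphi_{p*}\OO_{Y_p})^r&\longrightarrow\bigoplus_{p\in P}\big((\gamma\circ[p])_*\OO_{\PP^1}\big)^r\ \oplus\ \big(\gamma'_*\OO_{\PP^1}(d)\big)^m\\
(h_p)_{p}&\longmapsto\Big(\big(b_p^*h_p-[p]^*b_1^*h_1\big)_{p},\ \sum_{p\in P}A_p\cdot(b_p')^*h_p\Big).
\end{align*}
Let $\F_\bA$ be its kernel. Set $o\ce\gamma'(0)$, and let $\varepsilon\colon\F_\bA\to\kk(o)^r$ be the map that evaluates $h_1$ at the point $(0,[0:1])\in W_1$.
\end{construction}

\begin{prop}\label{prop:kernel}
If $\beta(M)<0$, then $H^0(X,\F_\bA\otimes M)=0$. If $\beta(M)=0$, then $H^0(X,\F_\bA\otimes M)$ is identified with a subspace of $\Sol(\bA)$, on which $\varepsilon$ is given by $f\mapsto f(0)$. For $M=L^j$ with $j\ge0$, this subspace is $\Sol(\bA)_{\le\kappa j}$, where $\kappa\ce\min_{p\in P}\kappa_p/p$.
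\end{prop}

\begin{proof}
By the projection formula, a section of $\F_\bA\otimes M$ is a tuple of elements $h_p\in H^0(Y_p,\varphi_p^*M)^r$ that is sent to zero by the map in Construction~\ref{con:sheaf}. The first statement thus follows from Proposition~\ref{prop:sections}(1). If $\beta(M)=0$, then $h_p\in\kk[y]^r$. The vanishing may be tested at the generic point of $\PP^1$, where, by \eqref{eqn:ends}, it reads
\[
h_p(y)=h_1(y^p)\ \text{ for all }p\in P,\qquad\sum_{p\in P}A_p(y)h_p(y)=0.
\]
The tuple is therefore determined by $f\ce h_1$, and $f\in\Sol(\bA)$. When $M=L^j$, Proposition~\ref{prop:sections}(3) shows that a solution $f$ arises in this way if and only if $p\deg(f)\le\kappa_pj$ for all $p\in P$.
\end{proof}

\begin{example}\label{ex:collatzSheaf}
The Collatz equation \eqref{eqn:collatz} has exponents $\{1,2,3\}$ and matrices
\[
A_1=\begin{pmatrix}0&-y\end{pmatrix},\qquad A_2=\begin{pmatrix}y&y^2\end{pmatrix},\qquad A_3=\begin{pmatrix}-y^2&0\end{pmatrix}.
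\]
The resulting sheaf on $\PP^2\times\PP^1$ is supported on the images of the surfaces $Y_1$, $Y_2$, and $Y_3$ from Example~\ref{ex:surface}. By Example~\ref{ex:collatz}, $h^0(\F_\bA(j,-j))$ is the number of Collatz cycles whose largest element is at most $2\lfloor\kappa j\rfloor+2$.
\end{example}

\subsection{Arbitrary toric varieties}
The following theorem contains Theorem~\ref{thm:realizeIntro}. Its second part will give us control over the other twists.

\begin{thm}\label{thm:realize}
Let $X$ be a toric variety of dimension at least $3$ and Picard rank at least $2$. There are a line bundle $L$, a point $o\in X(\kk)$, and finite morphisms $\nu_1,\nu_2\colon\PP^1\to X$, with $\nu_i([0:1])=o$ and $\deg(\nu_i^*L)=0$, such that the following holds. For every Mahler system $\bA$ in $r$ unknowns, there are a coherent sheaf $\F$ and a map $\varepsilon\colon\F\to\kk(o)^r$ satisfying:
\begin{enumerate}
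\item For some rational $\kappa>0$, there are isomorphisms $H^0(X,\F\otimes L^j)\cong\Sol(\bA)_{\le\kappa j}$ for all $j\ge0$, under which $\varepsilon$ becomes $f\mapsto f(0)$.
\item If $\Sol(\bA)=0$, then $H^0(X,\F\otimes M)=0$ for every line bundle $M$ such that $\deg(\nu_1^*M)\le0$ and $\deg(\nu_2^*M)\le0$.
\end{enumerate}
For each fixed set of exponents, there is an algorithm that computes $\F$ and $\varepsilon$ from $\bA$.
\end{thm}

\begin{proof}
We first treat two special cases, and then we reduce to them.

\smallskip
\emph{Case 1: $X$ is a threefold with a prism structure.} Take $\F=\F_\bA$, with $o$ and $\varepsilon$ as in Construction~\ref{con:sheaf}. Choose pairwise coprime forms $g_0,g_1,g_2,g_4\in\kk[s,t]$ of a common degree $e>0$, each monic in $t$; powers of distinct irreducible forms will do. Set $g_3\ce s^e$. Substituting $x_i=g_i^{\beta_i}$ for $i\le4$ and $x_i=1$ for $i\ge5$ defines a morphism $\nu\colon\PP^1\to X$ with $\deg(\nu^*M)=e\beta(M)$. It sends $[0:1]$ to $o$, by \eqref{eqn:ends}. It is finite, since its image meets the disjoint divisors $D_3$ and $D_4$. With $\nu_1=\nu_2=\nu$, both (1) and (2) follow from Proposition~\ref{prop:kernel}.

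\smallskip
\emph{Case 2: $X=(\PP^1)^3$.} Let $L_0,o_0,\F_0,\varepsilon_0$ be the data from Case 1 on $X_0\ce\PP^2\times\PP^1$. Multiplication of binary linear forms gives a flat double cover $\PP^1\times\PP^1\to\PP^2$, and hence a flat double cover $\pi\colon X\to X_0$. We have $\pi_*\OO_X\cong\OO\oplus\OO(-1,0)$. After composing with an automorphism of $\PP^2$, we may assume that $o_0=\pi(o)$ for some $o\in X(\kk)$. Set $L\ce\pi^*L_0=\OO(1,1,-1)$ and $\F\ce\pi^*\F_0$, and let $\varepsilon$ be induced by $\varepsilon_0$. Let $\nu_1$ and $\nu_2$ be curves through $o$ of multidegrees $(1,0,1)$ and $(0,1,1)$.

Since $\beta(\OO(-1,0))<0$, Proposition~\ref{prop:kernel} and the projection formula show that pullback gives an isomorphism $H^0(X_0,\F_0\otimes L_0^j)\cong H^0(X,\F\otimes L^j)$ for all $j\in\Z$. This proves (1), and it proves (2) when $M$ is a power of $L$.

It remains to consider $M=\OO(a,b,c)$, where $a+c$ and $b+c$ are nonpositive and not both zero. As $\pi_*M$ is locally free, we have
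\[
H^0(X,\F\otimes M)=H^0(X_0,\F_0\otimes\pi_*M)\subseteq\bigoplus_{p\in P}H^0(Y_p,\varphi_p^*\pi_*M)^r.
\]
Work over $\overline\kk$. By Example~\ref{ex:surface}, $\varphi_p$ embeds a general ruling of $Y_p$ as the graph $C\subseteq X_0$ of a linear embedding $\PP^1\to\PP^2$. The curve $\pi^{-1}(C)$ is isomorphic to a divisor of type $(1,1)$ on $\PP^1\times\PP^1$. It is either a smooth rational curve on which $M$ has degree $a+b+2c<0$, or a union of two lines meeting in a point, on which $M$ has degrees $a+c$ and $b+c$. In both cases, $H^0(C,\pi_*M|_C)=H^0(\pi^{-1}(C),M)=0$. Every section of $\varphi_p^*\pi_*M$ thus vanishes on the general ruling, and hence is zero. This proves (2).

\smallskip
\emph{The general case.} Suppose $\psi\colon X'\to X$ is finite, the theorem holds on $X'$ with line bundle $L'$, and $\psi^*L\cong(L')^e$ for some $L\in\Pic(X)$ and $e>0$. By the projection formula, the theorem then holds on $X$: we push forward $\F$ and $\varepsilon$, compose each $\nu_i$ with $\psi$, and multiply $\kappa$ by $e$. By Lemma~\ref{lem:prism} and the two cases above, the theorem therefore holds for all toric threefolds of Picard rank at least $2$.

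Now let $\Delta$ be the polytope of an ample divisor on $X$. It is simple, and it is not a simplex. It therefore has a two-dimensional face that is not a triangle; otherwise any two neighbors of a vertex would be adjacent, and the graph of $\Delta$ would be complete on $\dim X+1$ vertices. A three-dimensional face containing this face corresponds to a toric threefold $X'\subseteq X$ of Picard rank at least $2$. Each facet of that three-dimensional face is cut out by a facet of $\Delta$, so each invariant prime divisor on $X'$ is a rational multiple of the restriction of some $D_i$. Thus $\Pic(X)_\Q\to\Pic(X')_\Q$ is surjective, and the previous paragraph applies to the inclusion of $X'$.

Finally, fix the set of exponents. The sheaves $\varphi_{p*}\OO_{Y_p}$ and their restriction maps to the ends are then a finite amount of data, independent of $\bA$. We obtain $\F$ and $\varepsilon$ from these data and the matrices $A_p$ by taking direct sums, kernels, and pullbacks and pushforwards along fixed finite morphisms. Each of these is a standard Gr\"obner basis computation.
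\end{proof}

\subsection{Proof of the main theorem}\label{subsec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume first that $X$ has Picard rank one and dimension $n$. Then $\Pic(X)$ is generated by an ample line bundle $H$, the ring $S$ has $n+1$ variables, and the irrelevant ideal is the homogeneous maximal ideal $\mathfrak m$. Write $\F=\widetilde N$. For $\alpha\in\Pic(X)$, there is an exact sequence
\[
0\to H^0_{\mathfrak m}(N)_\alpha\to N_\alpha\to H^0(X,\F(\alpha))\to H^1_{\mathfrak m}(N)_\alpha\to0,
\]
and $H^i(X,\F(\alpha))\cong H^{i+1}_{\mathfrak m}(N)_\alpha$ for $i\ge1$~\cite{EMS}. By local duality, $H^i_{\mathfrak m}(N)_\alpha$ is dual to $\Ext_S^{n+1-i}(N,\omega_S)_{-\alpha}$. The Hilbert series of $N$ and of these Ext modules are computable rational functions. Each function $j\mapsto h^i(\F\otimes H^j)$ therefore agrees with computable quasi-polynomials for $j\ge j_0$ and for $j\le-j_0$, where $j_0$ is computable. This gives (2), (3), and (4).

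Now assume that $X$ has Picard rank at least $2$. Theorem~\ref{thm:realize}(1) and Lemma~\ref{lem:nonQP} show that (2) fails. Next, let $\F$ and $\varepsilon$ be obtained by applying Theorem~\ref{thm:realize} to the system $\bA_n$ from Lemma~\ref{lem:halting}. They are computable from $n$, and $H^0(X,\F\otimes L^j)\ne0$ for some $j\ge0$ if and only if Conway's list halts at $n$. Thus (3) fails.

For (4), let $\varepsilon_1\colon\F\to\kk(o)$ be the first component of $\varepsilon$. Set $\G\ce\nu_{1*}\OO_{\PP^1}(-1)\oplus\nu_{2*}\OO_{\PP^1}(-1)$, and let $\operatorname{ev}\colon\G\to\kk(o)$ be the sum of the two evaluation maps at $[0:1]$. Define sheaves $\F'$ and $\F''$ by the short exact sequences
\[
0\to\F'\to\F\oplus\G\xrightarrow{(\varepsilon_1,\,\operatorname{ev})}\kk(o)\to0,\qquad
0\to\F''\to\F\oplus\G\xrightarrow{(0,\,\operatorname{ev})}\kk(o)\to0.
\]
For $M\in\Pic(X)$, let $\rho'(M),\rho''(M)\in\{0,1\}$ be the ranks of the two induced maps $H^0(X,(\F\oplus\G)\otimes M)\to\kk$. By the long exact sequences in cohomology, $\F'$ and $\F''$ have the same cohomology table if and only if $\rho'(M)=\rho''(M)$ for all $M$.

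If $\deg(\nu_i^*M)>0$ for some $i$, then $\nu_i^*M\otimes\OO_{\PP^1}(-1)$ is globally generated, so $\rho'(M)=\rho''(M)=1$. For all other $M$, we have $H^0(X,\G\otimes M)=0$. Then $\rho''(M)=0$, and $\rho'(M)$ is the rank of $\varepsilon_1$ on $H^0(X,\F\otimes M)$. If the list does not halt at $n$, this rank is always zero, by Theorem~\ref{thm:realize}(2). If it does halt, then $\bA_n$ has a solution with first entry $1$, so the rank is one for $M=L^j$ and $j\gg0$, by Theorem~\ref{thm:realize}(1). The two tables therefore agree if and only if the list does not halt at $n$, and (4) fails.
\end{proof}

\section{Vector bundles and surfaces}\label{sec:further}

We begin by trading our torsion sheaves for vector bundles.

\begin{cor}\label{cor:bundles}
Let $X$ be a smooth projective toric threefold other than $\PP^3$. There is a line bundle $L'$ on $X\times\PP^1$ such that no algorithm decides, given a vector bundle $\E$ on $X\times\PP^1$, whether $H^1(X\times\PP^1,\E\otimes(L')^j)=0$ for all $j\ge0$.
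\end{cor}

\begin{proof}
We first show that the sheaf $\F$ from Theorem~\ref{thm:realize} has a locally free resolution of length one. Since $X$ is smooth, the proof of Lemma~\ref{lem:prism} shows that $X$ either has a prism structure or is $(\PP^1)^3$. In the second case $\F$ is a flat pullback from $\PP^2\times\PP^1$, so we may assume $\F=\F_\bA$.

The map $\varphi_p$ is generically finite. Indeed, a general ruling meets both $D_3$ and $D_4$, so it is not contracted, and $L$ has degree zero on it. If the image of $\varphi_p$ were a curve, then $\varphi_p^*L$ would be numerically trivial, contradicting Proposition~\ref{prop:sections}(3). By Stein factorization, $\varphi_{p*}\OO_{Y_p}$ is the pushforward of the structure sheaf of a normal surface along a finite map, so it has depth $2$ at each closed point of its support. The maps $\gamma$ and $\gamma'$ are also finite, because for $j\gg0$ the sections $1$ and $y$ of $\varphi_1^*L^j$ remain independent on each end. Thus the target of the map in Construction~\ref{con:sheaf} has no nonzero subsheaf of dimension zero. The depth lemma shows that $\F$ has depth at least $2$ at each closed point of its support.

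By the Auslander-Buchsbaum formula, any surjection onto $\F$ from a sum of line bundles now gives a resolution $0\to\E_1\xrightarrow{\partial}\E_0\to\F\to0$ by vector bundles. Let
\[
0\to\E_0\boxtimes\OO_{\PP^1}(-2)\to\E\to\E_1\boxtimes\OO_{\PP^1}\to0
\]
be the extension whose class is $\partial\in\Hom(\E_1,\E_0)\cong\Hom(\E_1,\E_0)\otimes H^1(\PP^1,\OO(-2))$. It is computable from $\F$. If $q\colon X\times\PP^1\to X$ is the projection, then the connecting map for $q_*$ is $\partial$. Thus $q_*\E=0$ and $R^1q_*\E\cong\F$. Taking $L'\ce q^*L$, we get $H^1(X\times\PP^1,\E\otimes(L')^j)\cong H^0(X,\F\otimes L^j)$ for all $j$. Now apply Lemma~\ref{lem:halting}.
\end{proof}

We conclude by showing that dimension three is the correct threshold for Theorem~\ref{thm:main}(3) over finite fields.

\begin{prop}\label{prop:surfaces}
Let $X$ be a projective toric surface over a finite field. There is an algorithm that decides, given a coherent sheaf $\F$ and a line bundle $L$, whether $H^0(X,\F\otimes L^j)=0$ for all $j\ge0$.
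\end{prop}

\begin{proof}
Each of these groups is computable, so in every case it suffices either to give the answer or to reduce to a computable finite set of values of $j$.

Let $\T$ be the torsion subsheaf of $\F$. We first answer the question for $\T$. If $\T$ has a nonzero subsheaf of dimension zero, or if $L$ has positive degree on a curve in its support, then $\T\otimes L^j$ has sections for $j\gg0$. Assume that neither occurs, and let $\T_0\subseteq\T$ be the largest subsheaf supported on the curves where $L$ has degree zero. Then $\T/\T_0$ is pure, and $L^{-1}$ is ample on its support, so $h^0((\T/\T_0)\otimes L^j)=0$ for $j\gg0$. Choose $e>0$ such that $L^{-e}$ is globally generated on this support. Multiplication by a general section, over an extension of $\kk$, shows that $h^0((\T/\T_0)\otimes L^j)$ does not increase when $j$ is replaced by $j+e$. Searching for $e$ consecutive zeros thus gives a bound beyond which $H^0(X,\T\otimes L^j)=H^0(X,\T_0\otimes L^j)$. Since $\kk$ is finite, $L$ has finite order on the scheme-theoretic support of $\T_0$, and this order can also be found by a search. The groups $H^0(X,\T_0\otimes L^j)$ are periodic with that period, which settles the question for $\T$.

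We may now assume that $H^0(X,\T\otimes L^j)=0$ for all $j\ge0$. In particular, $\T$ is pure, and $L$ has nonpositive degree on each curve in its support. Set
\[
R\ce\bigoplus_{j\ge0}H^0(X,L^j),\qquad\Gamma\ce\bigoplus_{j\ge0}H^0(X,(\F/\T)\otimes L^j).
\]
The ring $R$ is a finitely generated semigroup ring. The sheaf $\F/\T$ embeds in a sum of line bundles, so it is represented by a saturated submodule of a free $S$-module. It follows that $\Gamma$ is a torsion-free $R$-module with a computable finite set of generators. We must decide whether the $R$-linear connecting map
\[
\delta\colon\Gamma\to\bigoplus_{j\ge0}H^1(X,\T\otimes L^j)
\]
is injective. If $\dim R=0$, then $\Gamma$ lives in finitely many degrees, and we are done.

If $\dim R\ge2$, then $\dim_\kk R_j$ is unbounded, whereas $h^0(L^j|_C)$ is bounded for each integral curve $C$ in the support of $\T$. Some nonzero homogeneous $\sigma\in R$ therefore annihilates $\T$. Then $\sigma\Gamma\subseteq\ker(\delta)$, so $\delta$ is injective if and only if $\Gamma=0$.

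Finally, suppose $\dim R=1$, and choose a nonzero $\sigma\in R_d$ with $d>0$. Then $\Gamma$ is a finitely generated free $\kk[\sigma]$-module, so $\sigma\colon\Gamma_j\to\Gamma_{j+d}$ is bijective for all $j$ at least some computable $j_0$. A curve on which $L$ has nonpositive degree is either contained in the zero locus of $\sigma$ or disjoint from it. Hence $\T=\T'\oplus\T''$, where a power $\sigma^a$ annihilates $\T'$, and $\sigma$ acts invertibly on the twists of $\T''$. If $\ker(\delta)\ne0$, then it contains an element $\sigma^bf$ with $f\ne0$ and $j_0\le\deg(f)<j_0+d$. The $\T''$-component of $\delta(f)$ must vanish, and so $\sigma^af\in\ker(\delta)$. It therefore suffices to check the degrees $j<j_0+(a+1)d$.
\end{proof}

\end{document}
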